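\documentclass[12pt]{amsart}
\usepackage[a4paper,left=2.25cm,right=2.25cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand\Ex{\smallskip\noindent{\em Example. }}
\newcommand\Rem{\smallskip\noindent{\em Remark. }}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\NN{{\mathbb N}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\OO{{\mathcal O}}
\newcommand\MM{{\mathcal M}}
\newcommand\II{{\mathcal I}}
\newcommand\nn{{\mathfrak n}}
\newcommand\pp{{\mathfrak p}}
\newcommand\ft{{\mathfrak t}}
\newcommand\vpi{{\vec\pi}}
\newcommand\bom{{\overleftarrow\omega}}
\DeclareMathOperator\mdeg{mdeg}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\im{im}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\Mat{Mat}
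\numberwithin{equation}{section}

\begin{document}

\title[Higher Brauer loop schemes]{Higher Brauer loop schemes and
polynomial solutions of the $q$KZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutson and Zinn-Justin proved that the multidegrees of the components of the
Brauer loop scheme solve the rational quantum Knizhnik--Zamolodchikov equation
of the Brauer algebra, when the loop weight $\beta$ and the shift $\epsilon$
satisfy $\beta=2(A-\epsilon)/(2A-\epsilon)$.

We show that theirs is the first of an infinite sequence of such solutions.
For each $m\ge1$ we introduce a {\bf higher Brauer loop scheme}, consisting of
traceless square-zero elements of an Iwahori algebra modulo $t^m$. For $m\ge2$
its top-dimensional components are indexed by oriented chord diagrams. Their
multidegrees, summed over orientations, solve the equation at
$\beta=2(A-m\epsilon)/(2A-m\epsilon)$. The proof is geometric for both types
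of Brauer generators, and an explicit recursion computes the multidegree of
each of these components.

We also prove a converse: outside a discrete set of rational parameters, and in
particular whenever $\beta\notin\QQ$, there are no other polynomial solutions.
Examples in every size $N=2n\ge4$ show that some parameters have to be excluded.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

This paper finds the polynomial solutions of the rational quantum
Knizhnik--Zamolodchikov ($q$KZ) equation of the Brauer algebra, for all
parameters outside a discrete set, and realizes them geometrically. The schemes
involved are defined in \S\ref{ssec:schemes}. The equation and earlier work on
it are the subject of \S\ref{ssec:qkz}. In \S\ref{ssec:mdeg} we collect what we
need about multidegrees, and in \S\ref{ssec:summary} we state the results.

\subsection{The higher Brauer loop schemes}\label{ssec:schemes}
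All schemes are over $\CC$, and $\NN=\{0,1,2,\ldots\}$. Put $\OO=\CC[[t]]$. Let
$R\subset\Mat_N(\OO)$ be the algebra of matrices with upper triangular constant
term, and $\nn\subset R$ the ideal of those with strictly upper triangular
constant term. We write $M_{j,k+lN}$ for the coefficient of $t^l$ in the
$(j,k)$ entry of $M$, and set $M_{j+N,k+N}=M_{jk}$. In this way $R$ becomes the
algebra of periodic upper triangular $\ZZ\times\ZZ$ matrices. Adding $1$ to
both indices is an automorphism of $R$, called {\bf rotation}.

Fix an integer $m\ge1$. The space $\MM:=\nn/t^mR$ has dimension $mN^2-N$ and
carries a trace with values in $\OO/t^m$. Define
\[
Z=Z_N:=\{M\in\MM: M^2=0\},\qquad E=E^{(m)}_N:=\{M\in Z:\tr M=0\}.
\]
We call $E$ the {\bf $m$th Brauer loop scheme}. When $m=1$ the trace condition
is empty, and $E$ is the Brauer loop scheme of \cite{KZJ07,KZJ14}. In general
$E$ is an Iwahori analogue of a jet scheme of the nilpotent orbit closure
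\[
D:=\{M\in\Mat_N(\CC):M^2=0\}_{\rm red};
\]
see \cite{MY} for the jet schemes themselves.

If $M\in\nn$ lifts a point of $Z$, we always write $M^2=t^mY$, so that
$Y\in R$. The numbers
\[
y_j:=Y_{jj}=(M^2)_{j,j+mN}
\]
do not depend on the lift, and they define a map $y:Z\to\CC^N$. The group
$U:=1+\MM$ acts on $Z$ by conjugation. It preserves $y$, the trace, and the
entries $M_{j,j+1}$.

Except in \S\ref{ssec:bound}--\ref{ssec:split}, we take $N=2n$ even. A
{\bf link pattern} is a fixed-point-free involution $\pi$ of $\{1,\ldots,N\}$,
pictured as $n$ chords in a disc. Let $\ft_\pi\subset\CC^N$ be the
$n$-dimensional subspace $\{y_j=y_{\pi(j)}\ \forall j\}$. We will see that $y$
maps each top-dimensional component of $E$ onto a dense subset of some
$\ft_\pi$. Let $E_\pi=E^{(m)}_\pi$ be the union of those that correspond to $\pi$.
There is one if $m=1$, and there are $2^n$ if $m\ge2$.

\subsection{Integrability and the \texorpdfstring{$q$}{q}KZ equation}
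\label{ssec:qkz}
Let $V$ be the vector space with basis the link patterns. The Brauer generator
$f_i$ acts on $V$ by exchanging the endpoints $i$ and $i+1$. The generator
$e_i$ multiplies $\pi$ by $\beta$ if $\pi(i)=i+1$. Otherwise it replaces the
chords at $i$ and $i+1$ by $\{i,i+1\}$ and $\{\pi(i),\pi(i+1)\}$. The operator
$r$ adds $1$ modulo $N$ to all labels.

We use three nonzero parameters $A,C,\epsilon$, and set
\begin{equation}\label{eq:R}
\beta=2-\frac{2A}{C},\qquad
\check R_i(u)=\frac{(A-u)(C+uf_i)+Cu\,e_i}{(A+u)(C-u)}.
\end{equation}
This is the $R$-matrix of \cite[\S4.1]{KZJ14}, written in terms of
$C=A/(1-\beta/2)$. It satisfies $\check R_i(u)\check R_i(-u)=1$. The
{\bf $q$KZ equation} for a $V$-valued function $\Psi=\sum_\pi\Psi_\pi\,\pi$ is
the system
\begin{align}
\check R_i(z_i-z_{i+1})\Psi(z_1,\ldots,z_N)&=\Psi(\ldots,z_{i+1},z_i,\ldots),
\qquad 1\le i<N,\label{eq:qkza}\\
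r^{-1}\Psi(z_1,\ldots,z_N)&=\Psi(z_2,\ldots,z_N,z_1+\epsilon).\label{eq:qkzb}
\end{align}
A {\bf polynomial solution} is one that is polynomial in the $z_j$.

The link with geometry was first observed by de Gier and Nienhuis \cite{dGN}, in
the ground state of the Brauer loop model at $\beta=1$. Di Francesco and
Zinn-Justin \cite{DFZJ} introduced the variables $z_j$, and Knutson and
Zinn-Justin \cite{KZJ07} identified the resulting polynomials with multidegrees.
The main theorem of \cite{KZJ14} (Theorem 9 there) extends this to
$\epsilon\ne0$: the multidegrees of the $E^{(1)}_\pi$ solve
\eqref{eq:qkza}--\eqref{eq:qkzb} when $C=2A-\epsilon$. Pasquier \cite{Pa}
constructed this solution and its trigonometric version algebraically.

It is natural to ask what happens for other parameters. Ponsaing and
Zinn-Justin, in their work on the models with boundaries \cite[\S1.2]{PZJ},
expect polynomial solutions only for discrete values of the shift, the known
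value giving the lowest degree. For the Hecke algebra, solutions at a sequence
of fractional levels were obtained by Kasatani and Takeyama \cite{KT} from
nonsymmetric Macdonald polynomials. As is pointed out in \cite{PZJ}, the
three-term $R$-matrix \eqref{eq:R} does not obviously fit into that framework.
We know of no earlier construction of polynomial solutions for it, at generic
$\beta$, with $C\neq2A-\epsilon$.

\subsection{Torus actions and multidegrees}\label{ssec:mdeg}
A torus $T$ acts on $\MM$ by scaling $M$, scaling $t$, and conjugating by
diagonal matrices. With the convention $z_{j+N}=z_j+\epsilon$, the coordinate
$M_{jk}$ has weight $A+z_j-z_k$. Thus each $y_j$ has weight $2A-m\epsilon$. Put
\[
\Psi^{(m)}_\pi:=\mdeg_{\MM}E^{(m)}_\pi\in\ZZ[A,\epsilon,z_1,\ldots,z_N],
\qquad \Psi^{(m)}:=\sum_\pi\Psi^{(m)}_\pi\,\pi .
\]
The multidegree of an invariant subscheme $X$ of a representation $W$ is the
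equivariant class of its top-dimensional cycle. We use these standard
properties (see \cite[ch.~8]{MS} and \cite[\S1.5, \S3.2]{KZJ14}).
\begin{enumerate}
\item[(M1)] Multidegrees are additive on cycles, and unchanged by taking
preimages under equivariant linear surjections. If $X$ lies in an invariant
hyperplane $H$, then $\mdeg_WX$ is $\mdeg_HX$ times the weight of $W/H$.
\item[(M2)] If $X$ is a variety and $h\neq0$ is a function on $X$ of weight
$w$, then its divisor $\dv(h|X)$ has multidegree $w\,\mdeg X$.
\item[(M3)] Multidegrees are constant in flat families. In particular, if $p$
is a fixed point on a top-dimensional component of $X$, then $X$ and its
tangent cone at $p$ have the same multidegree.
\end{enumerate}

\subsection{Summary of main results}\label{ssec:summary}
The following combines Theorems \ref{thm:main} and \ref{thm:converse}.

\begin{Theorem*} Let $N=2n\ge4$.
\begin{enumerate}
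\item For every integer $m\ge1$, the vector $\Psi^{(m)}$ solves
\eqref{eq:qkza}--\eqref{eq:qkzb} with
\[
C=2A-m\epsilon,\qquad\text{that is,}\qquad
\beta=\frac{2(A-m\epsilon)}{2A-m\epsilon}.
\]
Its degree in the $z_j$ is $2mn(n-1)$.
\item Let $A,C,\epsilon\in\CC^\times$. Suppose that $\beta\notin\QQ$, or that
none of $2A$, $3A$, $A-C$ lies in $\NN\epsilon$. Then a nonzero polynomial
solution exists if and only if $m:=(2A-C)/\epsilon$ is a positive integer. In
that case the polynomial solutions are the multiples of $\Psi^{(m)}$.
\end{enumerate}
\end{Theorem*}

The case $m=1$ of (1) is the main theorem of \cite{KZJ14}. We do not use that
theorem. Its proof verifies the $e_i$ equation algebraically, the geometry of
\cite[\S5.4]{KZJ14} giving only an inequality, whereas our proof is geometric
throughout. Part (2) confirms the periodic analogue of the expectation of
\cite{PZJ} for generic $\beta$. It becomes false if the hypothesis is dropped,
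as we show in \S\ref{ssec:resonant}. We prove that the exceptions form a
discrete set, but we do not determine that set exactly.

In \S\ref{sec:comp} we find the top-dimensional components of $E$
(Theorem \ref{thm:comp}). The tools are a bound on the fibers of $y$ and a
splitting lemma. Together they reduce questions in codimension $\le1$ to
matrices of size $2$ and $4$. In \S\ref{sec:qkz} we derive the algebraic
constraints on polynomial solutions. In \S\ref{sec:geom} we prove the $q$KZ
equation; the key step for $e_i$ is to realize $E^{(m)}_\pi$ as a limit of
$E^{(1)}_\pi\times D^{m-1}$. In \S\ref{sec:compute} we compute the multidegree
of each top-dimensional component by divided differences, starting from
products of linear forms (Theorem \ref{thm:recursion}).

\section{The components of the higher Brauer loop schemes}\label{sec:comp}

\subsection{A dimension bound}\label{ssec:bound}

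\begin{Proposition}\label{prop:fiber}
For any $N\ge1$, every fiber of $y:Z\to\CC^N$ has dimension at most $N(mN-1)/2$.
\end{Proposition}

\begin{proof}
Let $\Lambda=R/t^m\nn$, an algebra of dimension $N(mN+1)$. We first show that
its square-zero locus has dimension at most $\frac12\dim\Lambda$. Two facts
about $\Lambda$ are needed.

First, the coefficient of $t^m$ in $\tr(PQ)$ is a nondegenerate symmetric
bilinear form on $\Lambda$, since it pairs the matrix unit in position $(j,k)$
with the one in position $(k,j+mN)$. Second, $\Lambda^\times\times\Lambda^\times$
has finitely many orbits on $\Lambda$. Indeed, an element of $\Lambda$ has a
lift with nonzero determinant. By the Iwahori--Bruhat decomposition the lift
lies in $R^\times wR^\times$, where $w$ is a monomial matrix whose nonzero
entries are powers of $t$. Such $w$ have finitely many images in $\Lambda$.

Let $X$ be a component of the square-zero locus. Some orbit meets $X$ in a
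dense open set; let $M$ be a point of that set. Then $T_MX$ lies in
$J:=\Lambda M+M\Lambda$. It also lies in the kernel of $P\mapsto MP+PM$, which
maps $J$ onto $M\Lambda M$. Hence $\dim X\le\dim J-\dim M\Lambda M$. On the
other hand, the kernel of
\[
J\to M\Lambda M\oplus M\Lambda M,\qquad P\mapsto(MP,PM)
\]
is orthogonal to $J$. Therefore $\dim J-2\dim M\Lambda M\le\dim\Lambda-\dim J$,
and so $\dim X\le\frac12\dim\Lambda$.

The square-zero locus of $\Lambda$ is the preimage of $y^{-1}(0)$ under a
linear map with $N$-dimensional kernel. This gives the bound for $y^{-1}(0)$.
Since $Z$ is a cone and $y$ is homogeneous, the bound for the other fibers
follows from the upper semicontinuity of local fiber dimension.
\end{proof}

\subsection{Splitting into blocks}\label{ssec:split}
Let $\II$ be a partition of $\{1,\ldots,N\}$ into blocks, not necessarily
intervals, of sizes $N_a$. Write $\MM=\MM'\oplus\MM''$ for the decomposition
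into block diagonal and off-diagonal parts. Each diagonal block of $R$ is a
copy of $R$ in smaller size, so $Z\cap\MM'=\prod_aZ_{N_a}$. For a block
diagonal $M$, define operators on $\MM''$ by $\phi_\pm(P)=MP\pm PM$.

\begin{Lemma}\label{lem:slice}
Let $M\in Z\cap\MM'$ satisfy $\ker\phi_+=\im\phi_-$, and let $L$ be a
complement to this subspace in $\MM''$. Then the conjugation map
$U\times(\MM'\oplus L)\to\MM$ is smooth at $(1,M)$. Near that point, the
preimage of $Z$ is $U\times\prod_aZ_{N_a}$ as a scheme.
\end{Lemma}

\begin{proof}
The image of the differential contains $\MM'$, $L$ and $\im\phi_-$, so it is
$\MM$. For $M'\in\MM'$ and $P\in L$, the off-diagonal part of $(M'+P)^2$
vanishes when $P=0$. Its derivative in $P$ at $(M,0)$ is $\phi_+|_L$, which is
injective. So near $(M,0)$ its entries generate the ideal of $\{P=0\}$.
\end{proof}

Let $Z^\II\subset Z$ be the open set on which $y_j\ne y_k$ whenever $j,k$ are in
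different blocks. Let $Z_\II=Z^\II\cap\MM'$ and $U_\II=1+\MM'$. The next lemma
is modeled on the reduction of affine Springer fibers to a Levi subgroup
\cite{KL}.

\begin{Lemma}\label{lem:split}
Put $d=m\sum_{a<b}N_aN_b$.
\begin{enumerate}
\item Any lift to $\nn$ of a point of $Z^\II$ is conjugate under $1+\nn$ to a
block diagonal matrix.
\item The conjugation map $\mu:U\times Z_\II\to Z^\II$ is smooth and surjective,
of relative dimension $\dim U-d$.
\item The map $X\mapsto U\cdot X$ is an inclusion-preserving bijection from
the $U_\II$-invariant closed subvarieties of $Z_\II$ to the $U$-invariant closed
subvarieties of $Z^\II$. It raises dimensions by $d$, and commutes with taking
the divisor of a $U$-invariant function.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $1_a$ be the identity matrix of the $a$th block. By Hensel's lemma,
$\OO[Y]$ contains orthogonal idempotents $P_a\equiv1_a\pmod\nn$ with sum $1$.
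The element $g=\sum_a1_aP_a$ lies in $1+\nn$, and $gP_ag^{-1}=1_a$. As $M$
commutes with $Y$, the matrix $gMg^{-1}$ commutes with every $1_a$.

(2) Surjectivity follows from (1). Take a point of $Z_\II$ and a block diagonal
lift $M$, and let $\phi_\pm$ act on the off-diagonal part of $R$. This is a
free $\OO$-module of rank $2d/m$, and
\[
\phi_+\phi_-=\phi_-\phi_+=t^m\ad Y.
\]
The operator $\ad Y$ is invertible, because its eigenvalues modulo $t$ are
differences $y_j-y_k\ne0$. So $\phi_+$ is injective, and $\phi_+P=t^mQ$ implies
$P=\phi_-(\ad Y)^{-1}Q$. Thus $\ker\phi_+=\im\phi_-$ on $\MM''$.

The eigenvalues of $\phi_-$ are the differences $\xi-\xi'$ of eigenvalues of
different blocks of $M$. Both $\xi$ and $\xi'$ have $t$-adic valuation at least
$m/2$, and $\xi^2-\xi'^2$ has valuation exactly $m$. So $\xi-\xi'$ has valuation
$m/2$, and the cokernel of $\phi_-$ has dimension $d$. This cokernel is killed
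by $t^m$, so $\phi_-$ has rank $2d-d=d$ on $\MM''$. Now apply
Lemma \ref{lem:slice} and restrict to the preimage of $Z$.

(3) If $gM=M'g$ with $M,M'$ block diagonal and $g\in U$, the same equation
holds for the block diagonal part of $g$. So $U$-orbits in $Z^\II$ correspond to
$U_\II$-orbits in $Z_\II$, and $\mu^{-1}(U\cdot X)=U\times X$. The assertions
follow, since $\mu$ is smooth and surjective.
\end{proof}

\subsection{Oriented link patterns}\label{ssec:oriented}
Consider first $N=2$, where
\begin{equation}\label{eq:two}
M=\begin{pmatrix}ta&b\\tc&td\end{pmatrix},\quad
a,d\in\OO/t^{m-1},\quad b,c\in\OO/t^m,\qquad M^2=(\tr M)M-\det M .
\end{equation}
So $E_2$ is defined by $\tr M\equiv\det M\equiv0\pmod{t^m}$, and $y_1=y_2$ on it.
On the open set $b(0)\ne0$ the equations of $Z_2$ reduce to $d=-a$ and
$c\equiv tad/b\pmod{t^{m-1}}$. This open subset of $Z_2$ is therefore smooth and
irreducible of dimension $2m$. It lies in $E_2$, and $y_1$ takes every value on
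it. We call its closure $E_{1\to2}$. The open set $c(0)\ne0$ gives $E_{2\to1}$
in the same way. For $m=1$ both are equal to $Z_2=\CC^2$, with $y_1=bc$. For
$m\ge2$ we have $b(0)c(0)=0$ on $E_2$, so they are different.

An {\bf oriented link pattern} $\vpi$ is a link pattern $\pi$ with a direction
on each chord. Let $\II$ be the partition into the chords of $\pi$. Consider the
matrices in $Z_\II$ whose block on each chord $\{j<k\}$ has $b(0)\neq0$ if
$j\to k$, and $c(0)\ne0$ if $k\to j$. Let $O_\vpi$ be the union of their
$U$-orbits. By Lemma \ref{lem:split}, $O_\vpi$ is a smooth irreducible open
subscheme of $Z$, of dimension $4m\binom n2+2mn=2mn^2$, and it lies in $E$. Put
$E_\vpi:=\overline{O_\vpi}$. Rotation takes $E_\vpi$ to $E_{r\vpi}$.

\begin{Theorem}\label{thm:comp}
The schemes $Z$ and $E$ have dimension $2mn^2$. The top-dimensional components of
$E$ are the $E_\vpi$. The scheme $E$ is generically reduced along them, and
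$y(E_\vpi)$ is dense in $\ft_\pi$. For $m\ge2$ these $(2n)!/n!$ varieties are
distinct. For $m=1$, $E_\vpi$ depends only on $\pi$.
\end{Theorem}

For $m=1$ this is due to \cite{KZJ07}.

\begin{proof}
Let $X$ be a component of $Z$, and $\II$ the partition into the level sets of
$j\mapsto y_j$ at a general point of $X$. Under Lemma \ref{lem:split}, $X$
corresponds to an open subset of a product of components $X_a$ of the $Z_{N_a}$.
All coordinates of $y$ agree on $X_a$, so Proposition \ref{prop:fiber} gives
\[
\dim X_a\le \tfrac12mN_a^2-\tfrac12N_a+1 .
\]
Also $\dim Z_1=\lfloor m/2\rfloor$. Hence $\dim X_a\le mN_a^2/2$ in all cases,
and $\dim X\le mN^2/2=2mn^2$. Equality requires $N_a\le2$ and
$\dim X_a=mN_a^2/2$ for every $a$.

Next, $E_{1\to2}$ and $E_{2\to1}$ are the only components of $E_2$ of dimension
$2m$. This is clear for $m=1$. For $m\ge2$, a point of $E_2$ with $b(0)=c(0)=0$
lies in $tR$, so it stays in $Z_2$ when we add any multiple of the scalar matrix
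$t^{m-1}$. This changes the trace. Since $\dim Z_2\le2m$, such points form a set
of dimension less than $2m$.

Now let $X$ be a component of $E$ of dimension $2mn^2$. It is a component of $Z$.
The $X_a$ are cones, so the trace vanishes on each of them. This excludes
$N_a=1$, for which $X_a$ would be a point. Thus $\II$ is a link pattern, each
$X_a$ is $E_{1\to2}$ or $E_{2\to1}$, and $X=E_\vpi$ for some $\vpi$.

For $m\ge2$ the open sets $O_\vpi$ are disjoint, by the correspondence of orbits
in the proof of Lemma \ref{lem:split}(3), because $U_\II$ preserves $b(0)$ and
$c(0)$ in each block. The remaining statements follow from the construction.
\end{proof}

\subsection{Specialization of multidegrees}
Define
\[
\kappa_m=\prod_{l=1}^{m-1}(A-l\epsilon)(2A-l\epsilon),\qquad
g_m(v)=\prod_{l=1}^{m}\bigl(2A+v-(l-1)\epsilon\bigr)(A-v-l\epsilon).
\]
Since $E_2$ is a complete intersection, $\Psi^{(m)}_{(12)}=\kappa_m$. The next
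result extends the recurrence of \cite{DFZJ} and \cite[\S6]{KZJ07}.

\begin{Proposition}\label{prop:recur}
Let $N\ge4$ and $\pi(1)=2$, and let $\pi'$ consist of the other chords. Then
\[
\Psi^{(m)}_\pi(x,x+A,z_3,\ldots,z_N)
=\kappa_m\prod_{k=3}^Ng_m(x-z_k)\ \Psi^{(m)}_{\pi'}(z_3,\ldots,z_N).
\]
In particular, $\Psi^{(m)}$ remains nonzero at any values of $A,\epsilon$ with
$\kappa_m\ne0$.
\end{Proposition}

\begin{proof}
The substitution restricts $T$ to the stabilizer $S$ of the matrix unit $M$ in
position $(1,2)$. The scheme $X=E\cap y^{-1}(\ft_\pi)$ has multidegree
$\Psi^{(m)}_\pi$ by Theorem \ref{thm:comp}. Let $X'$ be its analogue for $\pi'$.

Take the blocks $\{1,2\}$ and $\{3,\ldots,N\}$. The kernel and image of each of
$\phi_\pm$ consist of the entries $(1,k)$ and $(k,2)$, $k\ge3$. So
Lemma \ref{lem:slice} applies, with $L$ consisting of the entries $(2,k)$ and
$(k,1)$. The restricted conjugation map $(1+L)\times(\MM'\oplus L)\to\MM$ is
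$S$-equivariant and \'etale at $(1,M)$. Near that point the preimage of $X$ is
$(1+L)\times Z_2\times X'$, because $Z_2$ is smooth near $M$ and satisfies
$\tr=y_1-y_2=0$ there.

By (M3), the $S$-multidegree of $X$ is the product of $\mdeg X'$, the weights of
$L$, and the normal weights of $Z_2$. The weights of $L$ are
$A+z_2-z_k-(l-1)\epsilon$ and $A+z_k-z_1-l\epsilon$ for $1\le l\le m$, and they
give the factors $g_m$. The normal weights are those of the coefficients of
$t,\ldots,t^{m-1}$ in the trace and determinant, and they give $\kappa_m$.
\end{proof}

\section{Interlude: constraints on polynomial solutions}\label{sec:qkz}

This section uses no geometry. The parameters $A,C,\epsilon$ are nonzero elements
of a field of characteristic zero, and
\[
m:=(2A-C)/\epsilon
\]
is not assumed to be an integer. We call the parameters {\bf resonant} if one of
$2A$, $3A$, $A-C$ lies in $\NN\epsilon$.

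\subsection{The equation in components}
We follow \cite[\S4]{KZJ14}. Write $u_i=z_i-z_{i+1}$, let $\tau_i$ exchange $z_i$
and $z_{i+1}$, and put
\begin{equation}\label{eq:theta}
\partial_i=\frac1{u_i}(1-\tau_i),\qquad
\Theta_i=-1-(C-u_i)(A+u_i)\,\partial_i\,\frac1{A+u_i}.
\end{equation}
If $\pi(i)\ne i+1$, the coefficient of $\pi$ in \eqref{eq:qkza} is the
{\bf $f_i$ equation}
\begin{equation}\label{eq:f}
\Psi_{f_i\pi}=\Theta_i\Psi_\pi .
\end{equation}
If $\pi(i)=i+1$, let $\varepsilon(\pi,i)$ be the set of the $n-1$ link patterns
obtained from $\pi$ by replacing $\{i,i+1\}$ and one other chord with two
crossing chords on the same four endpoints. The coefficient of $\pi$ in
\eqref{eq:qkza} reads
\[
-(C-u_i)(A+u_i)\,\partial_i\Psi_\pi
=C\sum_{\rho\in\varepsilon(\pi,i)}(\Psi_\rho+\Psi_{f_i\rho}).
\]
Given \eqref{eq:f}, this is equivalent to the {\bf $e_i$ equation}
\begin{equation}\label{eq:e}
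\partial_i\Bigl(\Psi_\pi-\frac{C}{A+u_i}\sum_{\rho\in\varepsilon(\pi,i)}
\Psi_\rho\Bigr)=0 .
\end{equation}
Finally, \eqref{eq:qkzb} says that $\Psi_{r\pi}$ is obtained from $\Psi_\pi$ by
the substitution $z_j\mapsto z_{j+1}$.

\subsection{The degree of a solution}
Moving $z_i$ once around the circle by \eqref{eq:qkza}--\eqref{eq:qkzb} gives
$\Psi(\ldots,z_i-\epsilon,\ldots)=K_i\Psi$, where
\begin{equation}\label{eq:K}
K_i=\check R_{i-1}(z_i-\epsilon-z_{i-1})\cdots\check R_1(z_i-\epsilon-z_1)\;r\;
\check R_{N-1}(z_i-z_N)\cdots\check R_i(z_i-z_{i+1}).
\end{equation}

\begin{Proposition}\label{prop:degree}
For any parameters, a nonzero polynomial solution has degree $2mn(n-1)$ in the
$z_j$. In particular $2mn(n-1)\in\NN$.
\end{Proposition}

\begin{proof}
Let $f_{jk},e_{jk}$ be the analogues of $f_i,e_i$ for the endpoints $j,k$, and
let $\Omega_{jk}=C(f_{jk}-e_{jk})-m\epsilon$. Expanding \eqref{eq:R} at infinity
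gives $\check R_i(u)=f_i(1+\Omega_{i,i+1}/u+O(u^{-2}))$. The permutations in
\eqref{eq:K} multiply to the identity, so
$K_j=1+\sum_{k\ne j}\Omega_{jk}/(z_j-z_k)$ up to terms of degree $\le-2$. The
top homogeneous part $\psi$ of $\Psi$ therefore satisfies
\[
-\epsilon\,\frac{\partial\psi}{\partial z_j}
=\sum_{k\ne j}\frac{\Omega_{jk}}{z_j-z_k}\,\psi,
\qquad\text{whence}\qquad
-\epsilon\,(\deg\psi)\,\psi=\sum_{j<k}\Omega_{jk}\,\psi .
\]
Apply $\sum_{j<k}(f_{jk}-e_{jk})$ to a link pattern. Each chord contributes
$1-\beta$. Each pair of chords contributes $0$, because the four $f_{jk}$ between
them produce each of the two other pairings twice, and so do the four $e_{jk}$.
As $C(1-\beta)=m\epsilon$, the operator $\sum_{j<k}\Omega_{jk}$ is the scalar
$m\epsilon\bigl(n-\binom N2\bigr)=-2mn(n-1)\epsilon$.
\end{proof}

\subsection{Removing a chord}

\begin{Proposition}\label{prop:unique}
Let $N\ge4$, and suppose the parameters are not resonant. If there is a nonzero
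polynomial solution, then $m$ is a positive integer, and the solution is unique
up to a scalar.
\end{Proposition}

\begin{proof}
Let $\iota_j$ insert a chord $\{j,j+1\}$ into link patterns of size $N-2$. We have
$\Psi=\check R_1(z_2-z_1)\tau_1\Psi$ and $\check R_1(A)=e_1/\beta$, where
$\beta\ne0$ since $A\ne C$. So there is a polynomial $\Phi$ with
\[
\Psi(x,x+A,z_3,\ldots,z_N)=\iota_1\Phi(x;z_3,\ldots,z_N).
\]

{\em The polynomial $\Phi$ determines $\Psi$.} Let $H_l$ be the hyperplane
$z_2-z_1=A-l\epsilon$. The operator
$K_1^{-1}=\check R_1(z_2-z_1)\cdots\check R_{N-1}(z_N-z_1)r^{-1}$ is regular at a
general point of $H_l$ for $l\ge1$, because $(2A-l\epsilon)(C-A+l\epsilon)\ne0$.
So if $\Psi$ vanishes on $H_{l-1}$, it vanishes on $H_l$. If $\Phi=0$, then $\Psi$
vanishes on infinitely many hyperplanes, and $\Psi=0$.

{\em A scalar difference equation.} By \eqref{eq:R},
\[
\check R_2(v+A)\,\iota_1=
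\frac{-Cv\,\iota_1-v(A+v)f_2\iota_1+C(A+v)\,\iota_2}{(2A+v)(C-A-v)} .
\]
Apply $\check R_1(v)$, using $\check R_1(v)\iota_1=\iota_1$,
$f_1f_2\iota_1=\iota_2$ and $e_1\iota_2=e_1f_2\iota_1=\iota_1$. The terms in
$\iota_1$ and $f_2\iota_1$ cancel, and we get
\begin{equation}\label{eq:fuse}
\check R_1(v)\check R_2(v+A)\,\iota_1=\lambda(v)\,\iota_2,\qquad
\lambda(v)=\frac{(A-v)(C+v)}{(2A+v)(C-A-v)} .
\end{equation}
Use \eqref{eq:qkza} and the translates of \eqref{eq:fuse} to move the pair
$(x,x+A)$ past $z_3,\ldots,z_N$, and then use \eqref{eq:qkzb} twice. The result is
\begin{equation}\label{eq:scalar}
\Phi(x-\epsilon;z_3,\ldots,z_N)
=\prod_{k=3}^N\lambda(x-z_k)\ \Phi(x;z_3,\ldots,z_N).
\end{equation}

{\em Integrality of $m$.} Suppose $m\notin\NN$. At $v=A-l\epsilon$, $l\in\NN$, the
denominator of $\lambda$ is $(3A-l\epsilon)(l-m)\epsilon\ne0$. Since
$\lambda(A)=0$, induction on $l$ in \eqref{eq:scalar} shows that $\Phi$ vanishes on
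$x-z_3=A-l\epsilon$ for every $l\ge1$. Hence $\Phi=0$ and $\Psi=0$.

Suppose $m=0$. Then $\Psi$ is constant by Proposition \ref{prop:degree}. As
$\check R_i(A)=e_i/\beta$, it lies in the images of both $e_1$ and $e_2$, so it is
zero.

{\em Uniqueness.} For a positive integer $m$ we have
$\lambda(v)=g_m(v-\epsilon)/g_m(v)$. By \eqref{eq:scalar}, the rational function
$\Psi':=\Phi/\prod_kg_m(x-z_k)$ is periodic in $x$, hence independent of $x$. It is
a polynomial in $z_3,\ldots,z_N$, being up to sign the leading coefficient of
$\Phi$ in $x$. It inherits the equations \eqref{eq:qkza} in size $N-2$. Moving
$(x,x+A)$ past $z_3$ only, and using \eqref{eq:qkzb} once, gives
\[
\Phi(x;z_4,\ldots,z_N,z_3+\epsilon)=\lambda(x-z_3)\,r^{-1}\Phi(x;z_3,\ldots,z_N),
\]
which is \eqref{eq:qkzb} for $\Psi'$. So $\Psi\mapsto\Psi'$ embeds the space of
polynomial solutions in size $N$ into that in size $N-2$. In size $2$ we have
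$K_1=K_2=1$, and the polynomial solutions are the constants.
\end{proof}

\section{Geometry of the Brauer action}\label{sec:geom}

From now on $m$ is again a positive integer and $C=2A-m\epsilon$, unless stated
otherwise. Fix $i$ with $1\le i<N$.

\subsection{Sweeping}
Let $W$ be the space of polynomial matrices of degree $\le m$ with strictly upper
triangular constant term. It surjects onto $\MM$. We identify a subscheme of $\MM$
with its preimage in $W$; this changes neither codimensions nor multidegrees.
Dimensions of subschemes of $\MM$ are still measured in $\MM$. Inside $W$, the
scheme $Z$ is defined by two conditions: $M^2\equiv0\pmod{t^m}$, and the constant
term of $Y=t^{-m}M^2$ is upper triangular. Let $Y^\#$ be the submatrix of that
constant term in rows and columns $i,i+1$.

Let $G\cong GL_2$ be the group of constant matrices acting in positions $i,i+1$,
and $B\subset G$ its upper triangular subgroup. Then $G$ acts by conjugation on
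the hyperplane $W_i:=\{M\in W:M_{i,i+1}=0\}$. If $X\subset Z\cap W_i$, then
$G\cdot X$ satisfies all the equations of $Z$ except possibly $Y_{i+1,i}=0$, an
equation of weight $C-u_i$.

We recall a result of Joseph \cite{Jo}, in the form of \cite[Lemma 8]{KZJ14}. Let
$X\subset W_i$ be a variety invariant under $B$ and $T$. If $X$ is $G$-invariant,
then $\partial_i\mdeg_{W_i}X=0$. If $G\times^BX\to G\cdot X$ is birational, then
$\mdeg_{W_i}(G\cdot X)=-\partial_i\mdeg_{W_i}X$. In the birational case, if
$X\subset Z$ and $Y_{i+1,i}\neq0$ on $G\cdot X$, then (M1) and (M2) give
\begin{equation}\label{eq:sweep}
\mdeg\dv(Y_{i+1,i}\,|\,G\cdot X)=(1+\Theta_i)\mdeg X .
\end{equation}
In the invariant case the right side of \eqref{eq:sweep} is zero.

\begin{Lemma}\label{lem:inv}
Let $X\subset Z\cap W_i$ be a variety with $\dim X=\dim y(X)+n(2mn-1)$. If $Y^\#$ is
a scalar matrix on $X$, then $X$ is $G$-invariant. This applies in particular when
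a general point of $X$ has $y_i=y_{i+1}$ different from all other $y_j$, and its
block $\{i,i+1\}$ in Lemma \ref{lem:split} lies in $E_2$.
\end{Lemma}

\begin{proof}
If $Y^\#$ is scalar, the irreducible variety $G\cdot X$ lies in $Z$ and has the same
image under $y$ as $X$. By Proposition \ref{prop:fiber} it can be no larger than $X$.

For the last statement we may assume that $M$ is block diagonal, by
Lemma \ref{lem:split}(1), since $1+\nn$ acts on $Y^\#$ by conjugation. The block
$\{i,i+1\}$ has zero constant term, as $M_{i,i+1}=0$, and its trace is divisible by
$t^m$. By \eqref{eq:two} its square is scalar modulo $t^{m+1}$.
\end{proof}

\subsection{Sweeping then cutting: the \texorpdfstring{$f_i$}{fi} equation}
The argument of \cite[\S5.2.1]{KZJ14} adapts to each component separately. Write
$\Psi^{(m)}_\vpi=\mdeg E_\vpi$.

\begin{Proposition}\label{prop:f}
If $\pi(i)\ne i+1$, then $\Psi^{(m)}_{f_i\vpi}=\Theta_i\Psi^{(m)}_\vpi$.
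\end{Proposition}

\begin{proof}
The $U$-invariant function $M_{i,i+1}$ vanishes on the block diagonal matrices that
define $O_\vpi$. So $X:=E_\vpi$ lies in $W_i$. Being a component of $E$, it is
invariant under $B$ and $T$. Let $X^\circ\subset X$ be the dense open set where
$y_i\ne y_{i+1}$.

Suppose $M\in X^\circ$, $g\in G$ and $g\cdot M\in X$. The coordinates $y_{\pi(i)}$
and $y_{\pi(i+1)}$ are unchanged by $g$. So $gY^\#g^{-1}$ is upper triangular with
the same diagonal as $Y^\#$, which forces $g\in B$. Hence $G\times^BX\to G\cdot X$
is birational.

Let $F$ be the Cartier divisor $Y_{i+1,i}=0$ in $G\cdot X$. It is a subscheme of $E$
whose components all have top dimension. By Theorem \ref{thm:comp}, its cycle is a
sum of distinct top-dimensional components of $E$. On $F$ we have
$\{y_i,y_{i+1}\}=\{y_{\pi(i)},y_{\pi(i+1)}\}$, and no four coordinates of $y$ agree
identically on a top-dimensional component. So $F\cap\{y_i\ne y_{i+1}\}$ is dense
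in $F$.

For $M\in X^\circ$, let $b_M\in B$ be the unipotent element that diagonalizes $Y^\#$,
and let $s_i\in G$ be the transposition. Then $g\cdot M\in F$ exactly when
$g\in B\cup Bs_ib_M$. So $F$ is the union of $X$ and the closure of the irreducible
set $\{bs_ib_M\cdot M:b\in B,\ M\in X^\circ\}$. For a block diagonal $M\in O_\vpi$
we have $b_M=1$ and $s_i\cdot M\in O_{f_i\vpi}$. Since $O_{f_i\vpi}$ is open in $Z$,
the second component is $E_{f_i\vpi}$. Now apply \eqref{eq:sweep}.
\end{proof}

\subsection{Geometry of the \texorpdfstring{$e_i$}{ei} equation}
Assume now that $\pi(i)=i+1$. We treat $m=1$ first, and then transport the result
to all $m$.

\subsubsection{The case $m=1$}
The divisors in the next proposition were introduced in \cite[\S5.4]{KZJ14}, where
the statement is deduced from the algebraic $e_i$ equation. We prove it directly.

\begin{Proposition}\label{prop:e1}
For $m=1$, the cycle
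\[
Q:=\dv(M_{i,i+1}\,|\,E_\pi)-\sum_{\rho\in\varepsilon(\pi,i)}
\dv(y_i-y_{i+1}\,|\,E_\rho)
\]
is a combination of $G$-invariant subvarieties of $W_i$.
\end{Proposition}

\begin{proof}
Let $X$ be a component of one of these divisors. It is $U$-invariant of dimension
$2n^2-1$, and $y(X)\subset\ft_\pi$. By Proposition \ref{prop:fiber},
$\dim y(X)\ge n-1$.

Suppose that at a general point of $X$, the value $y_i$ is taken on no other chord
of $\pi$. Then $X$ occurs only in the first divisor. Its block $\{i,i+1\}$ lies in
$Z_2=E_2$ and has $b=0$, so $y_i=0$ on $X$ and $\dim y(X)=n-1$. By
Lemma \ref{lem:inv}, $X$ is $G$-invariant.

Otherwise $y(X)$ is dense in the hyperplane $y_i=y_j$ of $\ft_\pi$, for one other
chord $\{j,k\}$. In particular $y_i$ does not vanish identically on $X$. We show that
$X$ has coefficient $0$ in $Q$. Let $\II$ consist of $\{i,i+1,j,k\}$ and the remaining
chords. Then $X$ meets $Z^\II$, and only one of the $E_\rho$ does. By
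Lemma \ref{lem:split}(3) and rotation, we may assume $N=4$, $i=1$, $\pi=(12)(34)$
and $\rho=(13)(24)$.

Write $a_l=M_{l,l+1}$ and $b_l=M_{l,l+2}$, with $l$ taken modulo $4$. The equations
of $Z_4$ are $a_la_{l+1}=0$ and $a_lb_{l+1}+b_la_{l+2}=0$. We have
\[
E_\rho=\{a_1=a_2=a_3=a_4=0\},\qquad
E_\pi=\Bigl\{a_2=a_4=0,\ \operatorname{rank}
\begin{pmatrix}a_1&b_1&b_4\\-a_3&b_2&b_3\end{pmatrix}\le1\Bigr\},
\]
because the right sides are $8$-dimensional subvarieties of $Z_4$ containing the
appropriate block diagonal matrices. The divisor of $a_1$ on $E_\pi$ is the sum of
the locus where the first row vanishes and the locus where the first column
vanishes, each with multiplicity one. On the former $y_1=0$. The latter is the
quadric $b_1b_3=b_2b_4$ in $E_\rho$, which is $\dv(y_1-y_2|E_\rho)$. So $Q$ is
supported on $y_1=0$, and $X$ does not occur in it.
\end{proof}

\subsubsection{Colliding nilpotent orbits}
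Let $m\ge2$. We place $E^{(1)}_\pi$ at $t=0$ and $m-1$ copies of $D$ at nearby points,
and let the points collide. The idea is that of the fusion product of Feigin and
Loktev \cite{FL}. Give a new variable $s$ the weight $\epsilon$, and put
\[
p_s(t)=t(t-s)(t-2s)\cdots\bigl(t-(m-1)s\bigr).
\]
Let $W^{(1)}$ be the space $W$ for $m=1$. By interpolation, the map
\[
(M,s)\mapsto\bigl(M\bmod t^2,\ M(s),\ M(2s),\ldots,M((m-1)s),\ s\bigr)
\]
is an isomorphism $W\times\CC^\times\to W^{(1)}\times\Mat_N(\CC)^{m-1}\times\CC^\times$.
For a $T$-invariant variety $X\subset W^{(1)}$, let $\widehat X\subset W\times\CC$ be
the closure of $X\times D^{m-1}\times\CC^\times$. This is a $T$-invariant variety, as
$D$ is an irreducible cone stable under conjugation. We extend the notation linearly
to cycles, and write $\widehat E_\sigma$ when $X=E^{(1)}_\sigma$.

For $(M,s)\in W\times\CC$, let $Y$ now be the quotient in the Euclidean division of
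$M^2$ by $p_s$, and put $y_j=Y_{jj}$. These functions have weight $C$, and at $s=0$ they
are the earlier $y_j$. Over $s\ne0$, on $\widehat E_\sigma$, they are the functions $y_j$
of $E^{(1)}_\sigma$ divided by the unit $\prod_{l=1}^{m-1}(-ls)$.

\begin{Proposition}\label{prop:fusion}
For every link pattern $\sigma$, the cycle $\dv(s|\widehat E_\sigma)$ is the sum of the
$2^n$ components of $E^{(m)}_\sigma$. Consequently
$\mdeg_{W\times\CC}\widehat E_\sigma=\Psi^{(m)}_\sigma$.
\end{Proposition}

\begin{proof}
On $\widehat E_\sigma$, the polynomial $p_s$ divides $M^2$ and $\tr M$, the constant term
of $Y$ is upper triangular, and $y\in\ft_\sigma$. Indeed, these are polynomial equations
in $(M,s)$ that hold for $s\ne0$. So the fiber at $s=0$ is a subscheme of
$E\cap y^{-1}(\ft_\sigma)$. As $D$ has codimension $2n^2$, this fiber has pure codimension
$(2n^2-N)+2n^2(m-1)=2mn^2-N$ in $W$, which is the codimension of $E$. By
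Theorem \ref{thm:comp}, its cycle is a sum of distinct components $E_{\vec\sigma}$.

To see that every orientation $\vec\sigma$ occurs, let $M_s$ be block diagonal, with the
block
\[
\begin{pmatrix}0&1\\\eta\,p_s&0\end{pmatrix}\ \text{ if }j\to k,\qquad
\begin{pmatrix}0&\eta\,p_s/t\\t&0\end{pmatrix}\ \text{ if }k\to j
\]
on the chord $\{j<k\}$, where the constant $\eta$ is different for each chord. For
$s\ne0$, the matrix $M_s\bmod t^2$ is block diagonal, hence in $E^{(1)}_\sigma$, and each
$M_s(ls)$ is in $D$. So $(M_0,0)\in\widehat E_\sigma$. But $M_0\in O_{\vec\sigma}$, and this
open set meets no other component of $E$. The last statement follows from (M1) and (M2).
\end{proof}

\begin{Proposition}\label{prop:e}
For every $m\ge1$, the vector $\Psi^{(m)}$ satisfies \eqref{eq:e}.
\end{Proposition}

\begin{proof}
Let $m\ge2$, and consider the cycle
\[
Q':=\dv(M_{i,i+1}\,|\,\widehat E_\pi)-\sum_{\rho\in\varepsilon(\pi,i)}
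\dv(y_i-y_{i+1}\,|\,\widehat E_\rho)
\]
in $W\times\CC$. It is the sum of $\widehat Q$ and a cycle supported on $s=0$. By
Proposition \ref{prop:e1}, the components of $\widehat Q$ are $G$-invariant subvarieties
of $W_i\times\CC$.

By Proposition \ref{prop:fusion}, a component supported on $s=0$ is either an
$E_{\vec\rho}$ on which $y_i=y_{i+1}$, or an $E_\vpi$ on which $M_{i,i+1}=0$. There are
none of the first kind, by Theorem \ref{thm:comp}. Those of the second kind are
$G$-invariant, by Lemma \ref{lem:inv}.

So all components of $Q'$ are $G$-invariant subvarieties of $W_i\times\CC$. By (M1),
$\mdeg Q'$ is $A+u_i$ times a polynomial symmetric in $z_i,z_{i+1}$. By (M2) and
Proposition \ref{prop:fusion},
\[
\mdeg Q'=(A+u_i)\Psi^{(m)}_\pi-C\sum_{\rho\in\varepsilon(\pi,i)}\Psi^{(m)}_\rho .
\]
This proves \eqref{eq:e}. For $m=1$ the last step applies to $Q$ itself.
\end{proof}

\Rem The subtorus $\epsilon=0$ preserves each fiber of $\widehat E_\pi\to\CC$. So at
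$\epsilon=0$ we have $\Psi^{(m)}=(\mdeg D)^{m-1}\Psi^{(1)}$: all the $\Psi^{(m)}$
become proportional to the ground state of the Brauer loop model.

\subsection{Connection with the \texorpdfstring{$q$}{q}KZ equation}
Let $\omega=(12)(34)\cdots(N-1\ N)$.

\begin{Theorem}\label{thm:main}
For every $m\ge1$ and every even $N=2n$, the vector $\Psi^{(m)}$ solves
\eqref{eq:qkza}--\eqref{eq:qkzb} with $\beta=2(A-m\epsilon)/(2A-m\epsilon)$. It has
degree $2mn(n-1)$ in the $z_j$. It is the only polynomial solution over
$\CC(A,\epsilon)$ with the normalization
\[
\Psi_\omega(x_1,x_1+A,\ldots,x_n,x_n+A)
=\kappa_m^n\prod_{a<b}g_m(x_a-x_b)\,g_m(x_a-x_b-A).
\]
\end{Theorem}

\begin{proof}
Rotation gives \eqref{eq:qkzb}. Summing Proposition \ref{prop:f} over the components of
$E_\pi$ gives \eqref{eq:f}, and Proposition \ref{prop:e} gives \eqref{eq:e}. Hence
\eqref{eq:qkza} holds. The normalization, the degree and the uniqueness follow from
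Propositions \ref{prop:recur}, \ref{prop:degree} and \ref{prop:unique} respectively
(for $N=2$ the solutions are the constants).
\end{proof}

\begin{Theorem}\label{thm:converse}
Let $N=2n\ge4$ and $A,C,\epsilon\in\CC^\times$, and put $m=(2A-C)/\epsilon\in\CC$.
\begin{enumerate}
\item Suppose that the parameters are not resonant, or that $\beta\notin\QQ$. Then
\eqref{eq:qkza}--\eqref{eq:qkzb} has a nonzero polynomial solution if and only if $m$
is a positive integer. In that case the polynomial solutions are the multiples of
$\Psi^{(m)}$.
\item The set of points $(A/\epsilon,C/\epsilon)\in(\CC^\times)^2$ that admit a nonzero
polynomial solution is the union of the lines $m=1,2,3,\ldots$ and a subset of the
lattice $\frac1{6n(n-1)}\ZZ^2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
For nonresonant parameters and a positive integer $m$ we have $\kappa_m\ne0$, so
$\Psi^{(m)}\neq0$ by Proposition \ref{prop:recur}. The nonresonant case of (1) now
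follows from Theorem \ref{thm:main} and Proposition \ref{prop:unique}.

Suppose that a nonzero solution exists, or that $m$ is a positive integer. Then
$2mn(n-1)\in\NN$, by Proposition \ref{prop:degree} in the first case. If the parameters
are also resonant, then $A/\epsilon$ and $C/\epsilon$ lie in $\frac1{6n(n-1)}\ZZ$, and
$\beta\in\QQ$. This reduces the case $\beta\notin\QQ$ of (1) to the nonresonant case. It
also shows that the points of (2) off the lines lie in the lattice.

Finally, every point of each line admits a nonzero solution. To obtain it, set
$\epsilon=1$ and divide $\Psi^{(m)}$ by the greatest common divisor in $\CC[A]$ of its
coefficients before specializing $A$.
\end{proof}

\subsection{Resonant parameters}\label{ssec:resonant}
One might hope that Theorem \ref{thm:converse}(1) holds for all parameters. It fails for
every $n\ge2$, and we leave open the determination of all the isolated points in
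Theorem \ref{thm:converse}(2).

\Ex Let $n\ge3$ and $(A,C,\epsilon)=(n,1,n-1)$, so that $\beta=2-2n$ and
$m=2+\frac1{n-1}$. The vector $v=\sum_\pi\pi$ satisfies $f_iv=v$ and $e_iv=0$. So
$\check R_i(u)$ multiplies $v$ by $(A-u)(C+u)/((A+u)(C-u))$. Therefore
\[
\Psi=\prod_{1\le j<k\le N}(A+z_j-z_k)(C+z_k-z_j)\ v
=\prod_{j=1}^N\prod_{k=j+1}^{j+N-1}(A+z_j-z_k)\ v
\]
is a solution: the first expression gives \eqref{eq:qkza}, and the second gives
\eqref{eq:qkzb}.

\Ex Let $n=2$ and $(A,C,\epsilon)=(4,-1,6)$, so that $\beta=10$ and $m=3/2$. Put
\[
\Psi_{(13)(24)}=P:=(u_1u_3+u_2u_4-4)\prod_{j=1}^4(4+u_j),\quad
\Psi_{(14)(23)}=\Theta_1P,\quad\Psi_{(12)(34)}=\Theta_2P,
\]
where $u_4=z_4-z_1-6$. The polynomial $P$ is invariant under $z_j\mapsto z_{j+1}$.
Expanding gives
\[
(1+\Theta_1)P=(1+\Theta_3)P
=\bigl(u_1^2+u_3^2-(u_2-u_4)^2-4\bigr)\prod_{j=1,3}(1+u_j)(4+u_j),
\]
and shows that $\Theta_1P+P/(4+u_2)$ is symmetric in $z_2,z_3$. These identities, their
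rotations and $\Theta_j^2=1$ give \eqref{eq:f}, \eqref{eq:e} and \eqref{eq:qkzb}.

\section{Computing the multidegrees}\label{sec:compute}

For $m=1$, all multidegrees are obtained by \eqref{eq:f} from that of the maximally
crossing link pattern, which is $\prod_{j=1}^N\prod_{k=j+1}^{j+n-1}(A+z_j-z_k)$
\cite[\S5.3]{KZJ14}. We now give starting points for $m\ge2$.

Let $\bom$ be $\omega$ with the orientations $2k\to2k-1$. Any oriented link pattern can
be brought to a rotation of $\bom$, by moving the tail of each chord backwards around the
circle until it directly follows its head. The two ends of a chord are never exchanged in
this process. So Proposition \ref{prop:f} and rotation express every $\Psi^{(m)}_\vpi$ in
terms of $\Psi^{(m)}_\bom$. The next theorem therefore computes all of them, by induction
on $m$.

\begin{Theorem}\label{thm:recursion}
We have
\[
\Psi^{(2)}_\bom=(A-\epsilon)^n\prod_{1\le j<k\le N}(A+z_j-z_k)
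\prod_{\substack{1\le j<k\le N\\k\ne\omega(j)}}(A-\epsilon+z_k-z_j).
\]
For $m\ge1$, with $C=2A-(m+2)\epsilon$ in \eqref{eq:theta},
\[
\Psi^{(m+2)}_\bom=(\Theta_1-1)(\Theta_3-1)\cdots(\Theta_{N-1}-1)
\Bigl[\,\prod_{j=1}^N\prod_{k=j+1}^{j+N}(A+z_j-z_k)\cdot
\Psi^{(m)}_\omega\big|_{A\mapsto A-\epsilon}\Bigr].
\]
\end{Theorem}

\begin{proof}
Consider the matrices $tM'$ such that $M'(0)$ is block upper triangular for $\omega$,
with traceless diagonal blocks. They form a linear subspace of $E^{(2)}$ of codimension
$N^2-N$ in $\MM$. So this subspace is a top-dimensional component, and it meets $O_\bom$.
This gives the first formula.

For the second, we work in the scheme $Z$ with $m+2$ in place of $m$. In size $2$, let
$J=E^{(m+2)}_{2\to1}$, and let $J'$ be the top-dimensional cycle of
$tE^{(m)}_2:=\{tM':M'\in E^{(m)}_2\}$. Both have the top dimension of $Z_2$. For
$0\le k\le n$, let $X_k$ be the closure of the cycle that corresponds to
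$J^k\times J'^{\,n-k}$ under Lemma \ref{lem:split}, for the partition $\omega$. Then
$X_n=E^{(m+2)}_\bom$ and $X_0=tE^{(m)}_\omega$, and the bracket in the statement is
$\mdeg X_0$. It suffices to prove, for $i=2k-1$, that
\begin{equation}\label{eq:step}
(1+\Theta_i)\mdeg X_{k-1}=\mdeg X_k+2\mdeg X_{k-1}.
\end{equation}

{\em The calculation in size $2$.} Let
$K=\{M'\in\Mat_2(\OO):\tr M'\equiv\det M'\equiv0\bmod t^m\}$, and let $\gamma$ be the
coefficient of $t^m$ in $\tr M'$. The section $M'_{21}=0$ of $K$ is supported on
$E_2^{(m)}$, which has codimension $2m+1$ in $\Mat_2(\OO)$. Its complement in $K$ is smooth
and irreducible. So $K$ is a reduced and irreducible complete intersection. On that section
the constant term of the determinant is $-(M'_{11})^2$, and replacing this equation by
$M'_{11}=0$ gives the equations of $E^{(m)}_2$. Hence $\dv(M'_{21}|tK)=2J'$. The coordinate
$\gamma$ is unconstrained on $K$, and $\dv(\gamma|tK)=J$. For $M=tM'$ with $M'\in K$, the
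Cayley--Hamilton identity shows that $Y^\#-\gamma M'(0)$ is scalar. Therefore
\begin{equation}\label{eq:sizetwo}
\dv(Y_{21}\,|\,tK)=J+2J'.
\end{equation}

{\em Reduction to size $2$.} Let $X$ be a component of $X_{k-1}$. It is a component of $Z$
and lies in $W_i$. If $m\ge2$ and its $k$th factor is $tE^{(m)}_{2\to1}$, then $M'(0)=0$ in
that block. So $Y^\#$ is scalar, $X$ is $G$-invariant by Lemma \ref{lem:inv}, and $X$
contributes nothing to the left side of \eqref{eq:step}. Otherwise the $k$th factor is
$tE^{(m)}_{1\to2}$. Then $Y^\#$ is generically a nontrivial Jordan block, so
$G\times^BX\to G\cdot X$ is birational and \eqref{eq:sweep} applies. The components of the
divisor in \eqref{eq:sweep} have top dimension in $Z$ and satisfy $y\in\ft_\omega$. By
Proposition \ref{prop:fiber}, $y$ generically takes distinct values on distinct chords on
each of them.

Let $R_i$ be the algebra spanned by $R$ and the matrix unit in position $(i+1,i)$. Its
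radical is $\pp=\{M\in\nn:M_{i,i+1}=0\}$. Lemmas \ref{lem:slice} and \ref{lem:split} hold
with the same proofs for $(R_i,\pp)$ in place of $(R,\nn)$, since $i$ and $i+1$ share a
block. The eigenvalues of $Y^\#$ take the place of $y_i,y_{i+1}$, and all entries of $Y^\#$
are invariant under $1+\pp$.

Adding elements of $t^{m+2}R_i$ preserves $Z\cap W_i$, hence its component $X$, hence
$G\cdot X$. So this version of Lemma \ref{lem:split} applies to the
$(1+\pp)$-invariant variety $G\cdot X$. It corresponds to the same product as $X$, with the
$k$th factor replaced by $G\cdot tE^{(m)}_{1\to2}=tK$. By \eqref{eq:sizetwo}, the divisor in
\eqref{eq:sweep} corresponds to that product with $k$th factor $J+2J'$. Summing over $X$
gives \eqref{eq:step}.
\end{proof}

\Ex For $N=2$ and $m=1$ the recursion gives
\[
\Psi^{(3)}_{2\to1}=2(A+z_1-z_2)(A-\epsilon)^2(A-2\epsilon).
\]
Adding its rotation gives $2(2A-\epsilon)(A-\epsilon)^2(A-2\epsilon)=\kappa_3$, the
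multidegree of $E^{(3)}_2$.

\end{document}
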